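\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[british]{babel}
\usepackage[a4paper, margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\bP{\mathbf{P}}
\def\Prob{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\Poisson{\mathsf{Poisson}}
\def\Binom{\mathsf{Binom}}

\title{A short proof of the asymptotic height distribution in high-dimensional sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J\'arai and Sun that approximates the
height probabilities of the Abelian sandpile on $\Z^d$, for large $d$, by means
of the $\Poisson(1)$ distribution. The error we obtain is $O(d^{-2})$, uniformly
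in the height.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\eta$ be an Abelian sandpile on $\Z^d$, drawn from the infinite volume limit
$\bP$ of the stationary measures in boxes; the definitions are recalled in
Section~\ref{sec:background}. Write $o$ for the origin, and put
$p_d(i) = \bP[\eta(o) = i]$ for $0 \le i \le 2d-1$. J\'arai and Sun \cite{JS}
found the asymptotics of these probabilities as $d \to \infty$. We reprove their
theorem in the following sharper form.

\begin{theorem}
\label{thm:main}
For all $d \ge 5$ and $0 \le i \le 2d-1$,
\begin{equation}
\label{e:uniform}
  \bigg| p_d(i) - \frac{1}{2d} \sum_{j=0}^i \frac{e^{-1}}{j!} \bigg|
  \le \frac{4}{d^2}.
\end{equation}
Consequently, the following hold with absolute implied constants.

\noindent (i) If $0 \le i \le d^{1/2}$, then
\begin{equation*}
  p_d(i)
  = \sum_{j=0}^i \frac{e^{-1}/j!}{2d-j} + O(d^{-2})
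  = \frac{1}{2d} \sum_{j=0}^i \frac{e^{-1}}{j!} + O(d^{-2}).
\end{equation*}
(ii) If $d^{1/2} < i \le 2d-1$, then
\begin{equation*}
  p_d(i) = p_d(\lfloor d^{1/2} \rfloor) + O(d^{-2}).
\end{equation*}
Moreover, $2d \, p_d(i) \to 1$ whenever $i, d \to \infty$.
\end{theorem}

Theorem 1.1 of \cite{JS} has the error $O(i/d^2)$ in (i) and the error
$O(d^{-3/2})$ in (ii). At $i = 0$ the former has to be read as $O(d^{-2})$; see
Remark~\ref{rem:zero}.

The proof in \cite{JS} counts the neighbours of $o$ whose path to infinity in the
uniform spanning forest runs through $o$. The probability of each possible set of
such neighbours is bounded above and below by following successive loop-erased
walks, each conditioned on the earlier ones. Large heights are treated separately,
by a third moment estimate. The main contribution turns out to come from the
neighbours whose first step is to $o$.

We keep this last idea, but make $o$ a root of the forest. This has two effects.
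First, $p_d(i)$ becomes proportional to the distribution function of a single
variable $X$, the number of neighbours of $o$ in the tree rooted at $o$. Second,
in Wilson's cycle popping an arrow that points to a root is never popped, so $X$
is at least as large as an exactly binomial variable of mean $1$. Since
$\E X \le 1 + O(1/d)$, the two variables agree with probability $1 - O(1/d)$, and
this settles all heights at once. We start from the same formula of Priezzhev as
\cite{JS} does, and use none of the lemmas of that paper.

Forests with a second root are a standard tool for sandpiles. Ivashkevich,
Ktitarev and Priezzhev \cite{IKP} used them to represent waves of topplings; see
\cite{JR,Hutchcroft} for developments in high dimensions. Passing from trees to
forests by deleting edges is also part of the exact computations of height
probabilities in the plane \cite{Priezzhev,KW,PR}. Poisson limits for the degrees
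in uniform spanning trees were proved by Aldous \cite{Aldous}, and for general
regular graphs of large degree by Nachmias and Peres \cite{NP}. On the Bethe
lattice, the height distribution was computed exactly by Dhar and Majumdar
\cite{DM}.

\subsection{Definitions and background}
\label{sec:background}

The sandpile model is due to Bak, Tang and Wiesenfeld \cite{BTW} and Dhar
\cite{Dhar}; a survey is \cite{Jarai}. For $L \ge 1$, put
$V_L = [-L,L]^d \cap \Z^d$. Collapse the complement of $V_L$ to one vertex $s$,
the \emph{sink}, and discard the resulting loops. This gives a finite multigraph
$G_L$, in which every vertex of $V_L$ has degree $2d$. The $2d$ neighbours of $o$
are distinct vertices of $V_L$.

A \emph{sandpile} assigns a number of particles $\eta(x) \ge 0$, the
\emph{height}, to each $x \in V_L$. A vertex of $V_L$ with at least $2d$ particles
may \emph{topple}, sending one particle along each of its edges. The sink absorbs
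whatever it receives. Toppling for as long as possible produces a sandpile with all
heights below $2d$, and the outcome is the same for every order of topplings.
Repeatedly adding a particle at a uniformly chosen vertex and then toppling in this
way defines a Markov chain, which has a unique stationary distribution $\bP_L$
\cite{Dhar}. For $d \ge 2$, the measures $\bP_L$ converge weakly to a measure $\bP$
\cite{AJ,JW}. In particular,
\begin{equation}
\label{e:limit}
  p_d(i) = \lim_{L \to \infty} p^L(i),
  \qquad \text{where } p^L(i) = \bP_L[\eta(o) = i].
\end{equation}

In a spanning tree of $G_L$, call $x$ a \emph{descendant} of $o$ if the path from
$x$ to $s$ contains $o$. Let $q^L(j)$ be the proportion of spanning trees in which
exactly $j$ neighbours of $o$ are descendants of $o$. Priezzhev's formula
\cite{Priezzhev} (see also \cite[Lemma 4]{LevinePeres}) states that
\begin{equation}
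\label{e:priezzhev}
  p^L(i) = \sum_{j=0}^i \frac{q^L(j)}{2d-j}, \qquad 0 \le i \le 2d-1.
\end{equation}
Nothing about sandpiles other than \eqref{e:limit} and \eqref{e:priezzhev} is used
below.

\subsection{Wilson's method}
\label{sec:wilson}

Let $\cF_L$ be the set of spanning forests of $G_L$ that consist of two trees, one
containing $o$ and the other containing $s$. A tree may be a single vertex. We call
$o$ and $s$ the \emph{roots}.

Give each $x \in V_L \setminus \{o\}$ an infinite stack of arrows. Each arrow points
along one of the $2d$ edges at $x$, chosen uniformly and independently of all other
arrows. The roots get no arrows. As long as the arrows on top of the stacks contain a
directed cycle, \emph{pop} such a cycle, that is, discard its arrows. The elements of
$\cF_L$ are the spanning trees of the multigraph obtained by gluing $o$ to $s$, so
Wilson's theorem \cite{Wilson}, \cite[Section 4.1]{LyonsPeres} gives the following.
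\begin{itemize}
\item[(W1)] Almost surely, popping stops after finitely many steps. The top arrows
then form a forest $F$ that does not depend on the order of popping and is uniformly
distributed on $\cF_L$.
\item[(W2)] The path in $F$ from $x$ to its root is distributed as the loop-erasure of
a simple random walk on $G_L$, started at $x$ and stopped on hitting $\{o,s\}$. In
particular, the probability that $x$ is in the tree of $o$ equals the probability that
this walk hits $o$ before $s$.
\end{itemize}

\section{Proof of the main theorem}

Fix $d \ge 5$ and $L \ge 1$, and construct $F$ from the stacks as above. We write
$\Prob$ and $\E$ for probability and expectation in all statements about forests and
random walks. Define
\begin{equation*}
  X = X(F) = |\{ w \sim o : \text{$w$ is in the tree of $F$ that contains $o$} \}|.
\end{equation*}

\subsection{Preliminary}

We begin by rewriting Priezzhev's formula in terms of $X$.

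\begin{lemma}
\label{lem:forest}
For $0 \le i \le 2d-1$ we have
$\displaystyle p^L(i) = \frac{\Prob[X \le i]}{2d - \E X}$.
\end{lemma}

\begin{proof}
Take a spanning tree of $G_L$ and delete the first edge on its path from $o$ to $s$.
What remains is a forest $f \in \cF_L$, in which the tree of $o$ consists of the former
descendants of $o$. The spanning trees that lead to a given $f$ are exactly those
obtained by joining $o$ to one of its $2d - X(f)$ neighbours in the tree of $s$. Hence
\begin{equation*}
  q^L(j) = c \, (2d-j) \, \Prob[X = j], \qquad 0 \le j \le 2d,
\end{equation*}
where $c$ is $|\cF_L|$ divided by the number of spanning trees. Summing over $j$ gives
$1 = c \, (2d - \E X)$, and \eqref{e:priezzhev} gives $p^L(i) = c \, \Prob[X \le i]$.
\end{proof}

Let $(S_n)_{n \ge 0}$ be simple random walk on $\Z^d$ started at $o$, and let $r$ be the
probability that it returns to $o$. The estimate $r = 1/(2d) + O(d^{-2})$ is classical
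\cite{Montroll}. For completeness we prove an explicit upper bound.

\begin{lemma}
\label{lem:return}
We have $2d \, r \le 1 + 3/(d-2) \le 1 + 5/d$.
\end{lemma}

\begin{proof}
Put $\phi(k) = \frac1d \sum_{j=1}^d \cos k_j$, and let $\int$ denote the average over
$k \in [-\pi,\pi]^d$. Then $u_n := \Prob[S_{2n} = o] = \int \phi^{2n}$. For $n \ge 1$,
integration by parts in $k_j$ yields
\begin{equation*}
  \int \phi^{2n-1} \cos k_j = \frac{2n-1}{d} \int \phi^{2n-2} \sin^2 k_j .
\end{equation*}
Average this over $j$. By the Cauchy--Schwarz inequality,
$\frac1d \sum_j \sin^2 k_j = 1 - \frac1d \sum_j \cos^2 k_j \le 1 - \phi^2$, so we get
\begin{equation*}
  d \, u_n \le (2n-1)(u_{n-1} - u_n).
\end{equation*}
With $U_N = u_2 + \dots + u_N$, summing over $2 \le n \le N$ gives
\begin{equation*}
  d \, U_N \le 3u_1 + 2U_N - (2N+1) u_N \le 3u_1 + 2U_N .
\end{equation*}
Thus $U_N \le 3u_1/(d-2)$ for all $N \ge 2$. The first inequality of the lemma follows,
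because $r \le \sum_{n \ge 1} u_n$ and $u_1 = 1/(2d)$. The second holds since $d \ge 5$.
\end{proof}

\subsection{Lower and upper bounds}

Let $B$ be the number of neighbours of $o$ whose top arrow, before any popping, points
to $o$. The stacks are independent, so $B$ has the $\Binom(2d, 1/(2d))$ distribution and
$\E B = 1$.

\begin{lemma}
\label{lem:bounds}
We have $X \ge B$ almost surely, and $\E X \le 1 + 5/d$.
\end{lemma}

\begin{proof}
No arrow leaves $o$, so an arrow pointing to $o$ lies on no directed cycle and is never
popped. Every neighbour counted by $B$ is therefore joined to $o$ by an edge of $F$.
This proves $X \ge B$.

By (W2), a neighbour $w$ is in the tree of $o$ with the probability that simple random
walk on $\Z^d$ from $w$ hits $o$ before leaving $V_L$. This is at most the probability
that the walk ever hits $o$, which equals $r$ by symmetry. Hence $\E X \le 2d \, r$, and
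Lemma~\ref{lem:return} applies.
\end{proof}

\subsection{Proof of the asymptotic formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:bounds}, $X - B$ is a non-negative integer, and so
\begin{equation*}
  \Prob[X \ne B] \le \E[X - B] \le 5/d.
\end{equation*}
Let $Z$ be a $\Poisson(1)$ variable. The total variation distance between the Bernoulli
and Poisson laws of mean $t$ is $t(1 - e^{-t}) \le t^2$. Coupling $2d$ independent pairs
with $t = 1/(2d)$ shows that the laws of $B$ and $Z$ are at distance at most $1/(2d)$;
this is Le Cam's inequality \cite{LeCam}. Therefore
\begin{equation*}
  \big| \Prob[X \le i] - \Prob[Z \le i] \big| \le \frac{5}{d} + \frac{1}{2d} \le \frac{6}{d}.
\end{equation*}
Since $0 \le \E X \le 2$, Lemma~\ref{lem:forest} now gives
\begin{equation*}
  \bigg| p^L(i) - \frac{\Prob[Z \le i]}{2d} \bigg|
  \le \bigg( \frac{1}{2d-2} - \frac{1}{2d} \bigg) + \frac{1}{2d} \cdot \frac{6}{d}
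  \le \frac{4}{d^2}.
\end{equation*}
Letting $L \to \infty$ proves \eqref{e:uniform}.

Statement (i) follows from \eqref{e:uniform}, because for $i \le d$ we have
\begin{equation*}
  0 \le \sum_{j=0}^i \frac{e^{-1}}{j!} \bigg( \frac{1}{2d-j} - \frac{1}{2d} \bigg)
  = \sum_{j=0}^i \frac{e^{-1}}{j!} \, \frac{j}{2d(2d-j)}
  \le \frac{\E Z}{2d^2} = \frac{1}{2d^2}.
\end{equation*}
For (ii), apply \eqref{e:uniform} at $i$ and at $\lfloor d^{1/2} \rfloor$. As
$\E Z^2 = 2$, Markov's inequality gives
\begin{equation*}
  \big| p_d(i) - p_d(\lfloor d^{1/2} \rfloor) \big|
  \le \frac{8}{d^2} + \frac{\Prob[Z > d^{1/2}]}{2d}
  \le \frac{8}{d^2} + \frac{\E Z^2}{2d^2} = \frac{9}{d^2}.
\end{equation*}
Finally, $2d \, p_d(i) = \Prob[Z \le i] + O(1/d)$, which tends to $1$ as
$i, d \to \infty$.
\end{proof}

We close with two remarks on the error term. Neither is used above.

\begin{remark}
The order $d^{-2}$ in \eqref{e:uniform} is best possible. The $2d$ numbers $p_d(i)$ sum
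to $1$, while their approximations $\Prob[Z \le i]/(2d)$ sum to
$1 - \E[\min(Z,2d)]/(2d)$. So at least one of the errors is $(1 - e^{-1})/(4d^2)$ or
more.
\end{remark}

\begin{remark}
\label{rem:zero}
The error in (i) does not vanish at $i = 0$. By \eqref{e:limit} and
\eqref{e:priezzhev}, $2d \, p_d(0)$ is the probability that $o$ has degree $1$ in the
uniform spanning forest of $\Z^d$. The edges of this forest form a determinantal process
with a symmetric kernel \cite{BP}, so the degree is distributed as a finite sum of
independent Bernoulli variables \cite{HKPV}. It is never $0$, and its mean is $2$
\cite{BLPS}. Hence one of the Bernoulli parameters equals $1$, and the others,
$\lambda_j$ say, sum to $1$. It follows that
$2d \, p_d(0) = \prod_j (1 - \lambda_j) < e^{-1}$.
\end{remark}

\end{document}
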